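\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Fill}{\operatorname{Fill}}

\title{On huge automorphism groups of subshifts over countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dymek, Haque and Kasjan combined exchangeable blocks with the bucket-passing construction of Kim and Roush to embed the automorphism group of the full shift $\{0,1\}^{\Z}$ into that of other subshifts. We extend this idea to subshifts over countable groups. We prove a conjecture of Salo: over an amenable group which is not locally finite, such an embedding exists for every subshift of finite type with positive entropy and dense minimal points. We also show that over every countable group which is neither locally finite nor virtually cyclic, such an embedding exists for some minimal subshift, of zero entropy if the group is amenable. Hence the analogue of the amenability conjecture of Cyr and Kra is false over all these amenable groups, in particular over $\Z^2$.
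\end{abstract}

\section{Introduction}

\textbf{Subshifts} Throughout, $\Gamma$ is a countable group with identity $e$ and $A$ is a finite alphabet. The group acts on $A^\Gamma$ by $(\gamma x)(h)=x(h\gamma)$, and a \emph{subshift} is a nonempty closed invariant set $X\subseteq A^\Gamma$. A \emph{pattern} is an element $p\in A^E$, where $E\subseteq\Gamma$ is finite. It \emph{occurs} in $x$ at $t$ if $x(at)=p(a)$ for all $a\in E$. We put $X_E=\{x|_E: x\in X\}$.

A set $T\subseteq\Gamma$ is \emph{syndetic} if there is a finite $K$ such that $Kh\cap T\neq\emptyset$ for all $h\in\Gamma$. A subshift is \emph{minimal} if each of its patterns occurs in each of its points, and a point is minimal if its orbit closure is. A pattern occurring in a minimal point does so on a syndetic set.

We call $X$ a \emph{subshift of finite type} (SFT) if for some finite window $K\ni e$ it consists of all $x$ such that $(tx)|_K\in X_K$ for every $t$. We call $X$ \emph{strongly irreducible} if there is a finite symmetric $K\ni e$ with the following property: whenever $KE_1\cap E_2=\emptyset$ and $x_1,x_2\in X$, some point of $X$ agrees with $x_1$ on $E_1$ and with $x_2$ on $E_2$. For amenable $\Gamma$ the \emph{entropy} is
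\[
\ent(X)=\lim_{n\to\infty}\frac{\log|X_{F_n}|}{|F_n|},
\]
where $(F_n)$ is any F\o lner sequence, that is, $|\gamma F_n\triangle F_n|/|F_n|\to0$ for every $\gamma\in\Gamma$.

\medskip
\textbf{Automorphism group} The homeomorphisms of $X$ commuting with the action of $\Gamma$ form the group $\Aut(X)$. We reserve the notation
\[
G:=\Aut(\{0,1\}^{\Z})
\]
for the automorphism group of the one-dimensional full shift. As in \cite{DHK}, we call $\Aut(X)$ \emph{huge} if $G$ embeds into it. By \cite{KR}, a huge group contains $\Aut(B^{\Z})$ for every finite alphabet $B$. It also contains nonabelian free groups, so it is not amenable.

We have two main results. The first is proved in Section~\ref{sec:sft}.

\begin{theorem}\label{thm:sft}
Assume that $\Gamma$ is not locally finite and let $X\subseteq A^\Gamma$ be a subshift. Then $\Aut(X)$ is huge in each of the following cases.
\begin{enumerate}
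\item[(a)] $X$ is an SFT with dense minimal points, and two distinct points of $X$ differ at only finitely many coordinates.
\item[(b)] $X$ is strongly irreducible and has at least two points.
\end{enumerate}
\end{theorem}

Part (a) settles a conjecture made by Salo in 2017 \cite[Conjecture 1]{Sa}:

\begin{corollary}\label{cor:salo}
Let $\Gamma$ be amenable and not locally finite. If $X\subseteq A^\Gamma$ is an SFT with positive entropy and dense minimal points, then $\Aut(B^\Z)$ embeds into $\Aut(X)$ for every finite alphabet $B$.
\end{corollary}

Minimal subshifts of zero entropy are expected to behave very differently. Cyr and Kra \cite{CK} proved that a minimal $\Z$-subshift has an amenable automorphism group if the logarithm of its word complexity is $o(n^\beta)$ for some $\beta<1/2$. They conjectured that zero entropy is enough; see also \cite{FT2,FSZ}. This statement makes sense over any amenable group. In Section~\ref{sec:minimal} we show:

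\begin{theorem}\label{thm:minimal}
Assume that $\Gamma$ is neither locally finite nor virtually cyclic. Then there is a minimal $\Gamma$-subshift $X$ such that $\Aut(X)$ is huge. If $\Gamma$ is amenable, then $X$ can be chosen with zero entropy. If $\Gamma$ is torsion-free abelian, then in addition $\Gamma$ acts freely on $X$.
\end{theorem}

The theorem applies, for instance, to $\Z^d$ with $d\ge2$, to the Grigorchuk group and to $\mathbb Q$. It says nothing about $\Z$, and hence nothing about the conjecture of Cyr and Kra in its original form. Away from the groups containing $\Z$ with finite index, it gives a dichotomy:

\begin{corollary}\label{cor:dichotomy}
Let $\Gamma$ be an amenable group with no infinite cyclic subgroup of finite index. Either $\Gamma$ is locally finite and every $\Gamma$-subshift has a locally finite automorphism group, or some minimal $\Gamma$-subshift of zero entropy has a huge automorphism group.
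\end{corollary}

Let us compare these statements with earlier work. Kim and Roush \cite{KR} proved that nontrivial mixing $\Z$-SFTs have huge automorphism groups. Hochman \cite{Ho} proved Corollary~\ref{cor:salo} for $\Gamma=\Z^d$. Barbieri, Carrasco-Vargas and Rivera-Burgos \cite{BCR} proved Theorem~\ref{thm:sft}(b) under one of two extra assumptions: that $\Gamma$ has an element of infinite order, or that $X$ has the strong topological Markov property. Their result gives Salo's conjecture for strongly irreducible SFTs.

Minimal actions with nonamenable automorphism groups are known over every countably infinite group \cite{Zu,FSZ}, but those constructions do not provide subshifts over a finite alphabet. G\'omez and Petite \cite{GP} construct Toeplitz subshifts whose automorphism group is isomorphic to the acting group. We know of no earlier minimal subshift over an amenable group with a nonamenable automorphism group, whatever its entropy.

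Our starting point is Proposition 2.1 of Dymek, Haque and Kasjan \cite{DHK}. It says that the construction of \cite{KR} needs no mixing: four exchangeable blocks, a separating block with an overlap condition and a suitable periodic point are enough. Proposition~\ref{prop:criterion} below extends this to all groups that are not locally finite, and it requires only two exchangeable patterns and no overlap condition. Belts over groups, and markers with an exchangeable interior, were already used in \cite{BCR}. We have no strong irreducibility with which to build markers, so we obtain them by random exchanges.

For Theorem~\ref{thm:minimal} we use another feature of bucket passing: $G$ has finite orbits on finite belts. If we place all the states of such an orbit side by side, we get a pattern in which every state remains visible after any element of $G$ is applied. This lets us run, $G$-equivariantly, the method by which Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} pass from strongly irreducible subshifts to minimal ones; see also \cite{FSZ}. We lower the entropy with the greedy quasi-tilings of Ornstein and Weiss \cite{OW}; quasi-tilings were used for this purpose in \cite{FT1}.

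\section{Exchangeable patterns and huge automorphism groups}

\begin{definition}[cf. {\cite[Definition 2.1]{DHK}}]
Patterns $p,q\in A^E$ are \emph{exchangeable} in a subshift $X$ if replacing an occurrence of one of them by the other, in any point of $X$, gives a point of $X$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Assume that $\Gamma$ is not locally finite. Let $p\ne q$ be exchangeable patterns in a subshift $X\subseteq A^\Gamma$, and assume that $p$ occurs on a syndetic set in some point of $X$. Then $\Aut(X)$ is huge.
\end{proposition}

We describe bucket passing in Subsection~\ref{sec:belts}, construct markers in Subsection~\ref{sec:markers} and finish the proof in Subsection~\ref{sec:proofcriterion}.

\subsection{Belts}\label{sec:belts}

A \emph{belt graph} is a directed graph in which each vertex has at most one successor and at most one predecessor. Its connected components are called \emph{belts}. Each vertex $v$ carries two \emph{buckets}, $(v,0)$ and $(v,1)$. We define a permutation $\pi$ of the buckets by
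\[
\pi(v,0)=\begin{cases}(v',0)&\text{if }v\to v',\\(v,1)&\text{if $v$ has no successor,}\end{cases}
\qquad
\pi(v,1)=\begin{cases}(v',1)&\text{if }v'\to v,\\(v,0)&\text{if $v$ has no predecessor.}\end{cases}
\]
A \emph{load} is a function $b$ from the buckets to $\{0,1\}$. For a bucket $u$ and $g\in G$ put
\[
\omega_u(b)=(b(\pi^ju))_{j\in\Z}\in\{0,1\}^\Z,\qquad (gb)(u)=g(\omega_u(b))(0).
\]
The next lemma is the construction of \cite{KR} in the form we need.

\begin{lemma}\label{lem:belts}
This formula defines an action of $G$ on loads, with the following properties.
\begin{enumerate}
\item[(a)] $G$ acts on each belt separately, and the action commutes with isomorphisms of belts.
\item[(b)] If $g$ is a block code of radius $N$, then $gb$ at a vertex $v$ is determined by the loaded graph within distance $N+1$ of $v$.
\item[(c)] $G$ acts faithfully on the loads of a belt of the form $v_0\to v_1\to v_2\to\cdots$.
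\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\omega_{\pi^ju}(b)$ is the $j$th shift of $\omega_u(b)$. Since $g$ commutes with the shift, $\omega_u(gb)=g(\omega_u(b))$, so we have an action. Properties (a) and (b) follow from the definition. In (c), the buckets form a single infinite $\pi$-orbit. Hence $b\mapsto\omega_{(v_0,0)}(b)$ is a $G$-equivariant bijection onto $\{0,1\}^\Z$.
\end{proof}

\subsection{Markers}\label{sec:markers}

We keep the assumptions of Proposition~\ref{prop:criterion}, with $p,q\in A^E$. Take a point $x\in X$ in which $p$ occurs syndetically. Let $T$ be a maximal set of positions of $p$ in $x$ such that the sets $Et$, $t\in T$, are pairwise disjoint. Then $T$ is syndetic, so for some finite $K$:
\begin{equation}\label{eq:pair}
\text{$p$ occurs in $x$ at each $t\in T$, the sets $Et$ are disjoint, and $T$ meets each $Kh$.}
\end{equation}
The pairs $(x,T)\in X\times 2^\Gamma$ satisfying \eqref{eq:pair} form a closed set, invariant under $\gamma(x,T)=(\gamma x,T\gamma^{-1})$. Let $Y$ be a minimal nonempty closed invariant subset of it.

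For $y=(x,T)\in Y$, let $\cC(y)$ be the set of points obtained from $x$ by replacing $p$ with $q$ at an arbitrary subset of $T$. By exchangeability and closedness, $\cC(y)\subseteq X$. We have $\cC(\gamma y)=\gamma\cC(y)$. The set of restrictions of points of $\cC(y)$ to a finite set $U$ depends only on $x|_U$ and $T\cap E^{-1}U$. Some symmetries may be impossible to break by exchanges, and we collect them in the subgroup
\[
H(y)=\{\gamma\in\Gamma:\gamma z=z\text{ for all }z\in\cC(y)\}.
\]

\begin{lemma}\label{lem:asym}
The groups $H(y)$ are finite. There is a finite set $W$ such that for every $y\in Y$ and $\gamma\notin H(y)$ we have $z(w)\ne z(w\gamma)$ for some $z\in\cC(y)$ and $w\in W$.
\end{lemma}

\begin{proof}
Fix $a\in E$ with $p(a)\neq q(a)$ and put $P=(EK)^{-1}EK$. Let $y=(x,T)$, $t\in K\cap T$ and $\gamma\notin P$. For $w=at\in EK$ we have $w\gamma\notin Et$. So the exchange at $t$ alters the symbol at $w$ but not the symbol at $w\gamma$, and these symbols differ either before or after it. Thus $H(y)\subseteq P$, and any $W\supseteq EK$ works for all $\gamma\notin P$.

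For $w,\gamma\in\Gamma$, let $O_{w,\gamma}$ be the set of $y\in Y$ such that $z(w)\ne z(w\gamma)$ for some $z\in\cC(y)$. It is open, so
\[
Y_\gamma:=\{y:\gamma\in H(y)\}=Y\setminus\bigcup_wO_{w,\gamma}
\]
is closed. As $H(\gamma y)=\gamma H(y)\gamma^{-1}$, the set on which $|H(y)|$ is largest is closed and invariant. By minimality, $|H(y)|$ is constant.

It follows that for each value $H$ of the map $y\mapsto H(y)$, the set $\{y:H(y)=H\}=\bigcap_{\gamma\in H}Y_\gamma$ is closed. These sets form a finite partition of $Y$, so $Y\setminus Y_\gamma$ is compact for each $\gamma$. It is therefore covered by finitely many sets $O_{w,\gamma}$. We add the corresponding elements $w$ to $W$, for each $\gamma\in P$.
\end{proof}

From now on we fix $y=(x,T)\in Y$ and write $H=H(y)$.

\begin{lemma}\label{lem:markers}
For every finite set $I$ there are finite sets $V\subseteq U=UH$ and distinct patterns $m_i\in A^U$, $i\in I$, such that:
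\begin{enumerate}
\item[(a)] the $m_i$ are restrictions of points of $\cC(y)$, agree outside $V$, and are pairwise exchangeable in $X$;
\item[(b)] if $m_i$ occurs at $t$ and $m_j$ occurs at $t'$ in the same point, and $Vt\cap Ut'\neq\emptyset$, then $Ht=Ht'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite nonempty $T_0\subseteq T$ with $2^{|T_0|}\ge|I|$ and put $V=ET_0$. As $\Gamma$ is not locally finite, $V\cup W\cup H$ lies in an infinite finitely generated subgroup. Let $B_n$ denote the balls about $e$ in a word metric of this subgroup, and choose $r\ge1$ with $V\cup W\cup H\subseteq B_r$. Put $U=B_{4n}H$, where $n\ge2r$ will be large. Let $z\in\cC(y)$ be random, with independent fair choices between $p$ and $q$ at the elements of $T$. We claim that with positive probability
\begin{equation}\label{eq:break}
\text{for each }\gamma\in V^{-1}U\setminus H\text{ there is $c$ with }c,c\gamma\in U\setminus V\text{ and }z(c)\ne z(c\gamma).
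\end{equation}

Fix such a $\gamma$. It lies in $B_{4n+2r}$, so $\gamma=\gamma_1\gamma_2$ with $\gamma_1,\gamma_2\in B_{2n+r}$. For $h\in B_n\gamma_1^{-1}$, both $Wh$ and $Wh\gamma$ lie in $B_{3n+2r}\subseteq U$. Apply Lemma~\ref{lem:asym} to $hy$ and $h\gamma h^{-1}\notin H(hy)$. It gives $c_h\in Wh$ such that the event
\[
\mathcal E_h=\{z(c_h)\neq z(c_h\gamma)\}
\]
is nonempty. Say that $h$ \emph{involves} $t\in T$ if $Et$ contains $c_h$ or $c_h\gamma$. Each $h$ involves at most two elements of $T$, and $\mathcal E_h$ depends only on the choices at these elements. Hence its probability is at least $1/4$.

Each $t$ is involved in at most $2|E||W|$ values of $h$. Discard the values involving an element of $T_0$; for the remaining ones, $c_h,c_h\gamma\notin V$. Among them we can greedily select at least
\[
N_n=\frac{|B_n|}{4|E||W|}-|T_0|
\]
values, no two of which involve a common element of $T$. The corresponding events are independent, so all of them fail with probability at most $(3/4)^{N_n}$. There are at most $|B_{5n}|\le|B_n|^5$ elements $\gamma$ to consider, and $|B_n|\to\infty$. The claim follows for large $n$.

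Fix $z$ satisfying \eqref{eq:break}. Alter its choices on $T_0$ in $|I|$ different ways and let the $m_i$ be the restrictions of the resulting points to $U$. One passes from $m_i$ to $m_j$ by exchanging $p$ and $q$ inside $U$, so (a) holds. In the situation of (b), $\gamma=t(t')^{-1}$ belongs to $V^{-1}U$, and $m_i(c)=m_j(c\gamma)$ whenever $c,c\gamma\in U$. By \eqref{eq:break}, $\gamma\in H$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}\label{sec:proofcriterion}

Apply Lemma~\ref{lem:markers} with
\[
I=\{*\}\cup\bigl(\Z/3\Z\times\{0,1\}^2\bigr).
\]
We have $m_i(u\gamma)=m_i(u)$ for $u\in U$ and $\gamma\in H$. So if $m_i$ occurs in a point $\xi\in X$ at $t$, it occurs at every element of $Ht$. We then call $Ht$ a \emph{slot} of $\xi$ with \emph{label} $i$. A slot with a label other than $*$ has a \emph{colour} in $\Z/3\Z$ and two bits.

Changing the labels of any family of slots gives a point of $X$ with the same slots. Indeed, changing one label gives a point $\xi'\in X$ by Lemma~\ref{lem:markers}(a), and it leaves the other slots and their labels intact by (b). The same argument for the reverse change shows that $\xi'$ has no new slots. For infinitely many slots we pass to the limit, noting that by (b) each coordinate changes at most once.

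Next we construct a point with a long chain of slots. Let $R$ be the set of $t$ such that $(tx)|_U=x|_U$ and $Tt^{-1}\cap E^{-1}U=T\cap E^{-1}U$. Since $Y$ is minimal, there is a finite $K'$ such that $R$ meets every $K'h$. If $t\in R$, then any $m_i$ can be made to occur at $t$ in a point of $\cC(y)$ by suitable choices on $T\cap E^{-1}Ut$.

Let $\Lambda$ be an infinite finitely generated subgroup containing $K'$, $H$ and $E^{-1}U$, with word length $|\cdot|$. Let $k\geq1$ bound the length on these three sets. Put $d(h,h')=|h(h')^{-1}|$ if $h(h')^{-1}\in\Lambda$, and $d(h,h')=\infty$ otherwise. Take a geodesic ray $(a_j)_{j\ge0}$ in $\Lambda$ and choose $t_j\in R\cap K'a_{20kj}$. Then the sets $E^{-1}Ut_j$ are pairwise disjoint, and
\begin{equation}\label{eq:dist}
\bigl|\,d(Ht_i,Ht_j)-20k|i-j|\,\bigr|\le4k .
\end{equation}
Hence there is $\xi_0\in X$ in which each $Ht_j$ is a slot of colour $j\bmod 3$. After relabelling, we may assume that all its other slots have the label $*$.

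Now let $\xi\in X$ be arbitrary. Call two slots \emph{close} if their distance is at most $30k$. Draw an edge from a slot $s$ of colour $c$ to a slot $s'$ of colour $c+1$ if $s'$ is the only slot of colour $c+1$ close to $s$, and $s$ is the only slot of colour $c$ close to $s'$. The coloured slots form a belt graph, and their bits form a load $b$.

For $g\in G$, let $g\xi\in X$ be obtained by replacing $b$ with $gb$. Slots and colours do not change, so this is an action of $G$ on $X$. It commutes with $\Gamma$ because $d$ is right-invariant. It is continuous by Lemma~\ref{lem:belts}(b), since $d$-balls are finite. By \eqref{eq:dist}, the belt graph of $\xi_0$ is $Ht_0\to Ht_1\to\cdots$, and by relabelling it can carry any load. So the action is faithful by Lemma~\ref{lem:belts}(c). \qed

\section{On automorphisms of SFTs and strongly irreducible subshifts}\label{sec:sft}

\begin{proof}[Proof of Theorem \ref{thm:sft}]
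We check the assumptions of Proposition~\ref{prop:criterion}.

(a) Let $K$ be a window for $X$, and let $x\ne x'$ be points of $X$ that agree outside a finite set $F$. Put $E=KK^{-1}F$. Every set $Kt$ meeting $F$ lies in $E$, so $p=x|_E$ and $q=x'|_E$ are exchangeable. By density, $p$ occurs in a minimal point, and it occurs there syndetically.

(b) The existence of exchangeable patterns in this case is known from \cite{BCR}, where the proof is credited to Salo. We include an argument. Let $K$ be as in the definition of strong irreducibility, and for $x\in X$ put
\[
\Fill(x)=\{x'|_K: x'\in X,\ x'=x\text{ outside }K\}.
\]
At least two symbols occur in $X$, and either can be placed at $e$ without changing $x$ outside $K$. Thus $|\Fill(x)|\ge2$. Choose $x$ for which $|\Fill(x)|$ is smallest. By compactness there is a finite $E\supseteq K$ such that $\Fill(x')\subseteq\Fill(x)$ for every $x'\in X$ that agrees with $x$ on $E\setminus K$. By the choice of $x$, this inclusion is an equality. So two distinct elements of $\Fill(x)$, extended by $x|_{E\setminus K}$, give exchangeable patterns $p\neq q$.

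A maximal set $T$ for which the sets $KEt$, $t\in T$, are disjoint is syndetic. By strong irreducibility and compactness, some point of $X$ has $p$ at every $t\in T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:salo}]
Let $K$ be a window for $X$ and put $E=KK^{-1}F$, where $F$ is a F\o lner set. Since $\ent(X)>0$, we can choose $F$ so that $|X_E|>|A|^{|E\setminus F|}$. Then two distinct patterns in $X_E$ agree on $E\setminus F$. As above, they are exchangeable, so two distinct points of $X$ differ only inside $F$. Now use Theorem~\ref{thm:sft}(a) and the embedding of $\Aut(B^\Z)$ into $G$ from \cite{KR}.
\end{proof}

\begin{remark}
The syndeticity assumption cannot be removed from Proposition~\ref{prop:criterion}. Hochman \cite{Ho} constructed a mixing multidimensional SFT of positive entropy whose automorphism group is locally finite modulo the shifts.
\end{remark}

\section{On automorphisms of minimal subshifts}\label{sec:minimal}

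In this section, until the proof of Corollary~\ref{cor:dichotomy}, $\Gamma$ is neither locally finite nor virtually cyclic. We construct a decreasing sequence of $G$-invariant subshifts. Each of them leaves room for one infinite belt with an arbitrary load, which keeps the action of $G$ faithful in the limit.

\subsection{Flexible subshifts}

We will use two classical facts. A finitely generated group whose balls satisfy $|B_n|=O(n)$ is virtually cyclic; see \cite{WD}. A group is not a finite union of cosets of subgroups of infinite index \cite{Ne}.

\begin{lemma}\label{lem:thin}
There are a finite symmetric set $S\subseteq\Gamma\setminus\{e\}$ and distinct elements $\ell_0,\ell_1,\ldots$, with $\ell_{i+1}\in S\ell_i$, such that $L=\{\ell_i:i\ge0\}$ has the following properties for every finite nonempty $K\subseteq\Gamma$ and every $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a finite nonempty $W$ such that $|Wh\cap KL|\le\varepsilon|W|$ for all $h\in\Gamma$.
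\item[(b)] If $(F_n)$ is a F\o lner sequence, then for large $n$ we have $|F_nt\cap KL|\le2\varepsilon|F_n|$ for all $t\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Gamma$ if $\Gamma$ is finitely generated. Otherwise let $\Lambda$ be any infinite finitely generated subgroup; it has infinite index. Let $S$ generate $\Lambda$ and let $(\ell_i)$ be a geodesic ray in $\Lambda$.

Assume that $\Lambda=\Gamma$ and $K\subseteq B_k$. A set $B_nh$ meets $K\ell_i$ for at most $2(n+k)+1$ indices $i$, so $|B_nh\cap KL|\le(2n+2k+1)|K|$. Since $|B_n|/n$ is unbounded, some $W=B_n$ satisfies (a).

In the other case, $K\Lambda K^{-1}$ is a finite union of cosets of conjugates of $\Lambda$. So we can choose $w_1,w_2,\ldots$ with $w_j\notin K\Lambda K^{-1}w_i$ for $i<j$. For each $h$, at most one element $w_ih$ lies in $K\Lambda$. Hence $W=\{w_1,\ldots,w_n\}$ satisfies (a) if $n\ge1/\varepsilon$.

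For (b), take $W$ from (a) and write $F=F_n$. Then
\[
\sum_{w\in W}|wFt\cap KL|=\sum_{f\in F}|Wft\cap KL|\le\varepsilon|W||F|,
\]
so $|wFt\cap KL|\le\varepsilon|F|$ for some $w\in W$. For large $n$ we also have $|F\setminus wF|\le\varepsilon|F|$ for all $w\in W$.
\end{proof}

Fix $S$ and $L$. Consider the loaded belt graphs with vertex set $\Gamma$ whose edges have the form $h\to sh$ with $s\in S$. At each vertex we record its two bits and the elements of $S$ that describe its incoming and outgoing edges, writing $*$ for a missing edge. These graphs then form a subshift
\[
\Sigma\subseteq\cA^\Gamma,\qquad\cA=(S\cup\{*\})^2\times\{0,1\}^2,
\]
on which $G$ acts by automorphisms, by Lemma~\ref{lem:belts}.

A pattern $u\in\cA^U$ is \emph{closed} if it is the restriction of a point of $\Sigma$ to a finite union of finite belts of that point. Whenever a closed pattern $u$ occurs in $x\in\Sigma$ at $t$, the set $Ut$ is a union of belts of $x$. Thus $G$ acts on the finite set of closed patterns with domain $U$, and
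\begin{equation}\label{eq:closed}
\text{$u$ occurs in $x$ at $t$}\iff\text{$gu$ occurs in $gx$ at $t$.}
\end{equation}

\begin{definition}
A subshift $X\subseteq\Sigma$ is \emph{flexible} if it satisfies the following conditions.
\begin{enumerate}
\item[(F1)] $X$ is $G$-invariant.
\item[(F2)] For every load of the graph $\ell_0\to\ell_1\to\cdots$, some point of $X$ has this loaded graph as one of its belts.
\item[(F3)] There is a finite symmetric set $D\ni e$ with the following property. Let $(E_i)$ be a family of subsets of $\Gamma$ such that the sets $DE_i$ are pairwise disjoint, and let $x_i\in X$. Then there is $x\in X$ that agrees with $x_i$ on $E_i$ for all $i$, and each belt of $x$ lies in one of the sets $DE_i$ or in a set $Dh$, $h\in\Gamma$.
\end{enumerate}
\end{definition}

In (F3) the family may be empty or infinite, and the sets $E_i$ may be infinite. Note that the property of a point required in (F2) depends only on its restriction to $L$.

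The subshift $\Sigma$ is flexible, with $D=S\cup\{e\}$. To check (F3), keep the bits of $x_i$ on $E_i$ and the edges of $x_i$ having an endpoint in $E_i$. Draw no other edges and set all other bits to $0$.

\subsection{Making patterns unavoidable}

\begin{lemma}\label{lem:unavoidable}
Let $X$ be flexible and let $K$ be finite and nonempty. There is a flexible $X'\subseteq X$ such that every pattern in $X_K$ occurs in every point of $X'$.
\end{lemma}

\begin{proof}
Let $D$ be as in (F3). Applying (F3) to the single set $K$, we see that each pattern in $X_K$ extends to a point of $X$ with finite belts. So it extends to a closed pattern of $X$. Choose one such extension for each pattern, and let $\cU$ be the union of their $G$-orbits. This is a finite set of patterns of $X$.

By (F3), some point of $X$ contains disjoint occurrences of all members of $\cU$. Let $m$ be its restriction to the union $U$ of these occurrences. After a translation we may assume that $e\in U$. The pattern $m$ is closed. Each $g\in G$ permutes $\cU$, so $gm$ again contains all members of $\cU$, and hence all patterns in $X_K$. Call $t$ an \emph{anchor} of $x$ if $gm$ occurs in $x$ at $t$ for some $g\in G$. By \eqref{eq:closed}, the set of anchors does not change under $G$.

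Put $N=U^{-1}D^2U$. This set is symmetric, and $DUt$ meets $DUt'$ if and only if $t\in Nt'$. Moreover, if $t\notin NE$ for a set $E$, then $DUt\cap DE=\emptyset$. By Lemma~\ref{lem:thin}(a) there is a finite $W$ with $Wh\not\subseteq NL$ for all $h$. Let $M$ be a finite symmetric set containing $N\cup NW$, and define
\[
X'=\{x\in X:\text{every set $Mh$ contains an anchor of $x$}\}.
\]
This set is closed and invariant under $\Gamma$ and $G$, and each of its points contains all patterns in $X_K$. It remains to check (F2) and (F3).

(F2) Let $T$ be a maximal subset of $\Gamma\setminus NL$ such that the sets $DUt$, $t\in T$, are disjoint. They are also disjoint from $DL$. Given $h$, choose $h'\in Wh\setminus NL$. By maximality, $T$ meets $Nh'\subseteq Mh$. By (F2) and (F3) for $X$, there is a point of $X$ with the prescribed belt on $L$ and with $m$ at every $t\in T$. It belongs to $X'$.

(F3) Let $D'$ be a finite symmetric set containing $DUM^2$. Assume that the sets $D'E_i$ are disjoint and $x_i\in X'$. Let $T_i$ be the set of anchors of $x_i$ in $M^2E_i$, and put $E_i'=E_i\cup UT_i$. Then $DE_i'\subseteq D'E_i$. Let $T$ be a maximal subset of
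\[
\Gamma\setminus\bigcup_iM(E_i\cup T_i)
\]
such that the sets $DUt$, $t\in T$, are disjoint. As $N\subseteq M$, they are also disjoint from all the sets $DE_i'$. Use (F3) for $X$ to get a point $x$ that agrees with $x_i$ on $E_i'$ and has $m$ at every $t\in T$.

All elements of $T$ and of the sets $T_i$ are anchors of $x$. Let $h\in\Gamma$. If $h\in ME_i$, then $Mh$ contains an anchor of $x_i$, which belongs to $T_i$. If $h\in MT_i$, then $Mh$ meets $T_i$ by symmetry. In all other cases $Nh$ meets $T$ by maximality. Thus $x\in X'$. Each belt of $x$ lies in a set $DE_i'$, $DUt$ or $Dh$, and hence in a set $D'E_i$ or $D'h$.
\end{proof}

\subsection{Lowering the entropy}

Put $\Psi(s)=-s\log s-(1-s)\log(1-s)$. For $s\le1/2$, a set of $n$ elements has at most $\exp(\Psi(s)n)$ subsets of size at most $sn$. We also use Shearer's inequality \cite{CGFS} in the following form: if each element of a finite set $E$ lies in exactly $k$ of the sets $E_1,\ldots,E_n\subseteq E$, then $|X_E|^k\le\prod_j|X_{E_j}|$.

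\begin{lemma}\label{lem:entropy}
Assume that $\Gamma$ is amenable. For every $\alpha>0$ there is $\eta>0$ such that each flexible $X$ with $\ent(X)\ge\alpha$ contains a flexible $X'$ with $\ent(X')\le(1-\eta/12)\ent(X)$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1/16$ such that
\begin{equation}\label{eq:eta}
\Psi(3\eta)+3\eta\log|\cA|\le\alpha/8 .
\end{equation}
Put $\kappa=\ent(X)$ and $\delta=\eta\kappa/24$. Choose a finite set $Q\ni e$ with $\log|X_Q|\le(\kappa+\delta)|Q|$.

Let $D$ be as in (F3). The empty family gives a point $z\in X$ each of whose belts lies in a set $Dh$. In particular, the belt of $z$ through $a$ lies in $D^2a$. There are finitely many isomorphism types of belts with at most $|D|$ vertices. So by Lemma~\ref{lem:belts}(a) the orbit $Gz$ is finite; let $C$ be its cardinality.

Take a F\o lner set $F\ni e$ and put $F^+=D^4F$. Using Lemma~\ref{lem:thin}(b), we can choose $F$ so that:
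\begin{enumerate}
\item[(i)] $|F^+|\le2|F|$;
\item[(ii)] $(D^2\cup Q)a\subseteq F$ for all but at most $\eta|F|$ elements $a\in F$;
\item[(iii)] $|Ft\cap D^4L|\le\eta|F|$ for all $t\in\Gamma$;
\item[(iv)] $|F|\ge4$, $\Psi(2/|F|)\le\delta$ and $\log C\le\alpha|F|/8$.
\end{enumerate}

A \emph{patch} of $x$ at $t$ is a set $Pt$ such that $P\subseteq F$ is a union of belts of $z$, $|P|\ge(1-3\eta)|F|$, and $(gz)|_P$ occurs in $x$ at $t$ for some $g\in G$. A \emph{patchwork} of $x$ is a family $(P_tt)_{t\in T}$ of pairwise disjoint patches, one at each $t\in T$, such that
\begin{equation}\label{eq:cover}
|Fh\cap F^+T|\ge\eta|F|
\end{equation}
for every $h\in\Gamma$. Let $X'$ be the set of points of $X$ that have a patchwork. It is invariant under $\Gamma$ and, by \eqref{eq:closed}, under $G$. It is closed by compactness, since a patchwork is a function from $\Gamma$ to a finite set, subject to conditions that each involve finitely many coordinates.

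\smallskip
\emph{A greedy procedure.} Let $T_0,J\subseteq\Gamma$. Enumerate $J$ and examine its elements in turn. On reaching $t$, let $T'$ consist of $T_0$ and the elements accepted so far. Accept $t$ if $|Ft\cap F^+T'|<\eta|F|$. In that case, let $P_t$ be the union of the belts $\beta$ of $z$ satisfying
\[
\beta\subseteq F,\qquad\beta t\cap D^2(L\cup FT')=\emptyset .
\]
If $a\in F\setminus P_t$, then $D^2a\not\subseteq F$ or $at\in D^4L\cup F^+T'$. By (ii) and (iii), $|P_t|\ge(1-3\eta)|F|$. The sets $DP_tt$, for accepted $t$, are disjoint from one another and from $D(L\cup FT_0)$. If $T$ consists of $T_0$ and all accepted elements, then \eqref{eq:cover} holds for every $h\in J$, whether or not $h$ was accepted.

\smallskip
\emph{$X'$ is flexible.} For (F2), run the procedure with $T_0=\emptyset$ and $J=\Gamma$. By (F2) and (F3) for $X$, some point of $X$ has the prescribed belt on $L$ and has $z|_{P_t}$ at each accepted $t$. This point lies in $X'$.

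For (F3), let $D'$ be a finite symmetric set containing $DF(F^+)^{-1}FF^{-1}D^2$. Assume that the sets $D'E_i$ are disjoint, and let $x_i\in X'$ be given with patchworks. Put $J_i=F^{-1}D^2E_i$. Let $T_i$ be the set of positions $t$ in the patchwork of $x_i$ for which $F^+t$ meets $FJ_i$. Let $E_i'$ be the union of $E_i$ and the patches at these positions. Then
\[
DE_i'\subseteq D(E_i\cup FT_i)\subseteq D'E_i .
\]
Run the procedure with $T_0=\bigcup_iT_i$ and $J=\Gamma\setminus\bigcup_iJ_i$. For $t\in J$, the set $DFt$ misses every $DE_i$. So the sets $DE_i'$ and the sets $DP_tt$, for accepted $t$, are all pairwise disjoint. Use (F3) for $X$ to get a point $x$ that agrees with $x_i$ on $E_i'$ and has $z|_{P_t}$ at each accepted $t$.

The retained patches and the new ones form a patchwork of $x$. Indeed, \eqref{eq:cover} holds on $J$ by construction, and on $J_i$ by the definition of $T_i$. Each belt of $x$ lies in a set $DE_i'$, $DFt$ or $Dh$, and hence in a set $D'E_i$ or $D'h$.

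\smallskip
\emph{The entropy of $X'$.} Let $\Omega$ run through a F\o lner sequence. For a point $x\in X'$ with patchwork $(P_tt)_{t\in T}$, put $T_\Omega=\{t\in T:Ft\subseteq\Omega\}$. We claim that for $\Omega$ far enough in the sequence, independently of $x$,
\begin{equation}\label{eq:number}
\eta|\Omega|/3\le|F||T_\Omega|\le2|\Omega| .
\end{equation}
The upper bound holds because the patches are disjoint. For the lower bound, let $\Omega^\circ$ be the set of $h\in\Omega$ with $F(F^+)^{-1}Fh\subseteq\Omega$. Then $|\Omega^\circ|=(1-o(1))|\Omega|$. If $h\in\Omega^\circ$, $t\in T$ and $F^+t$ meets $Fh$, then $t\in T_\Omega$. So \eqref{eq:cover} and (i) give
\[
\eta|F||\Omega^\circ|\le\sum_{h\in\Omega^\circ}|Fh\cap F^+T_\Omega|\le|F||F^+T_\Omega|\le2|F|^2|T_\Omega|,
\]
and \eqref{eq:number} follows. Since $T_\Omega\subseteq\Omega$, by (iv) there are at most $\exp(\delta|\Omega|)$ possible sets $T_\Omega$. We fix one of them and count the possible restrictions $x|_\Omega$.

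On each set $Ft$, $t\in T_\Omega$, the point $x$ differs from one of $C$ fixed patterns in at most $3\eta|F|$ places. By \eqref{eq:eta} and (iv), this leaves at most $\exp(\kappa|F|/4)$ possibilities.

The rest of $\Omega$ is $E=\Omega\setminus FT_\Omega$. The sets $Q\gamma\cap E$, $\gamma\in Q^{-1}E$, cover each element of $E$ exactly $|Q|$ times. By Shearer's inequality,
\[
\log|X_E|\le(\kappa+\delta)|Q^{-1}E| .
\]
Consider the elements $at$ with $t\in T_\Omega$, $a\in P_t$ and $Qa\subseteq F$. They are distinct, and they lie in $Q^{-1}\Omega\setminus Q^{-1}E$. By (ii) there are at least $(1-4\eta)|F||T_\Omega|$ of them. Hence
\[
|Q^{-1}E|\le(1+o(1))|\Omega|-\tfrac34|F||T_\Omega| .
\]
For our fixed $T_\Omega$, the logarithm of the number of restrictions $x|_\Omega$ is therefore at most
\[
(\kappa+\delta+o(1))|\Omega|-\tfrac12\kappa|F||T_\Omega|\le(\kappa+\delta-\eta\kappa/6+o(1))|\Omega| .
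\]
We conclude that $\ent(X')\le\kappa+2\delta-\eta\kappa/6=(1-\eta/12)\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal} and Corollary \ref{cor:dichotomy}}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Let $K_1\subseteq K_2\subseteq\cdots$ be finite nonempty sets with union $\Gamma$. We define flexible subshifts $\Sigma=X^{(0)}\supseteq X^{(1)}\supseteq\cdots$ as follows. To obtain $X^{(n)}$, apply Lemma~\ref{lem:unavoidable} to $X^{(n-1)}$ and $K_n$. If $\Gamma$ is amenable, then apply Lemma~\ref{lem:entropy} with $\alpha=1/n$ until the entropy is less than $1/n$. This takes finitely many steps, because $\eta$ depends only on $\alpha$. Put
\[
X=\bigcap_{n\ge0}X^{(n)} .
\]

Every pattern in $X_{K_n}$ is a pattern of $X^{(n-1)}$, so it occurs in every point of $X$. Thus $X$ is minimal. It is $G$-invariant, and (F2) passes to $X$ by compactness. By Lemma~\ref{lem:belts}(c), $G$ acts faithfully on $X$, so $\Aut(X)$ is huge. In the amenable case $\ent(X)\le\ent(X^{(n)})<1/n$ for all $n$.

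Finally, let $\Gamma$ be torsion-free abelian and let $\gamma\ne e$. Choose $n$ with $e,\gamma\in K_n$. At least two symbols occur in $X^{(n-1)}$. So by (F3), for large $j$ there is $x\in X^{(n-1)}$ with $x(e)\neq x(\gamma^j)$. Some translate of $x$ then has different symbols at $e$ and $\gamma$. The corresponding pattern occurs in every point of $X$, and therefore $\gamma$ fixes no point of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $\Gamma$ is not locally finite, use Theorem~\ref{thm:minimal}. The other case is well known; see \cite{BCR}. Finitely many automorphisms of a subshift $X$, and their inverses, are block codes with a common window, which we may take to be a finite subgroup $H$. The group they generate acts faithfully on the finite set $X_H$, so it is finite.
\end{proof}

\begin{remark}
The assumption that $\Gamma$ is not virtually cyclic enters only through Lemma~\ref{lem:thin}, but the construction cannot do without it. Over $\Z$, a long closed pattern cuts every belt that could pass through it. Once such a pattern occurs syndetically, all belts have bounded length and $G$ acts through a finite quotient.
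\end{remark}

\begin{thebibliography}{99}

\bibitem{BCR} S. Barbieri, N. Carrasco-Vargas and P. Rivera-Burgos, \emph{The automorphism group of a strongly irreducible subshift on a group}, arXiv:2501.14463.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem{CK} V. Cyr and B. Kra, \emph{The automorphism group of a minimal shift of stretched exponential growth}, J. Mod. Dyn. 10 (2016), 483--495.

\bibitem{DHK} A. Dymek, N. Haque and S. Kasjan, \emph{On automorphisms of $\mathcal B$-admissible and related subshifts}, arXiv:2606.27170.

\bibitem{FSZ} J. Frisch, B. Seward and A. Zucker, \emph{Minimal subdynamics and minimal flows without characteristic measures}, arXiv:2203.04875.

\bibitem{FT1} J. Frisch and O. Tamuz, \emph{Symbolic dynamics on amenable groups: the entropy of generic shifts}, arXiv:1503.06251.

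\bibitem{FT2} J. Frisch and O. Tamuz, \emph{Characteristic measures of symbolic dynamical systems}, arXiv:1908.02930.

\bibitem{FTV} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. 218 (2019), 833--851.

\bibitem{GP} J. G\'omez and S. Petite, \emph{On the centralizer and normalizer groups of odometers and Toeplitz subshifts}, arXiv:2610.06488.

\bibitem{Ho} M. Hochman, \emph{On the automorphism groups of multidimensional shifts of finite type}, Ergodic Theory Dynam. Systems 30 (2010), 809--840.

\bibitem{KR} K. H. Kim and F. W. Roush, \emph{On the automorphism groups of subshifts}, Pure Math. Appl. Ser. B 1 (1990), 203--230.

\bibitem{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

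\bibitem{Sa} V. Salo, \emph{No Tits alternative for cellular automata}, arXiv:1709.00858.

\bibitem{WD} A. J. Wilkie and L. van den Dries, \emph{An effective bound for groups of linear growth}, Arch. Math. 42 (1984), 391--396.

\bibitem{Zu} A. Zucker, \emph{Minimal flows with arbitrary centralizer}, Ergodic Theory Dynam. Systems 42 (2022).

\end{thebibliography}

\end{document}
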